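\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Gr}{{\rm Gr}\,}
\newcommand{\coker}{{\rm coker}}
\newcommand{\codiv}{{\rm codiv}}
\newcommand{\id}{{\rm id}}
\newcommand{\rel}{{\rm rel}}
\newcommand{\ra}{\rightarrow}
\newcommand{\iso}{\xrightarrow{\;\sim\;}}
\newcommand{\eop}{\hspace*{\fill}$\square$}

\begin{document}

\begin{center}
{\LARGE\bf Standard Models and Refined Euler\\[0.3cm]
Characteristics of Nearly Perfect Complexes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
{\footnotesize {\bf Abstract}. We give a short proof of the theorem of Burns, K\"ock and Snaith on refined Euler characteristics of nearly perfect complexes. The point is that the recursion defining the unrefined Euler characteristic already produces a complex all of whose $l$-adic completions are perfect.

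}
\end{quote}

\section*{Introduction}

Suppose that a finite group $G$ acts freely on a smooth, projective, geometrically connected surface $X$ over a finite field, and that $X$ has finite Brauer group. Then the \'etale cohomology of $\GG_m$ on $X$ is computed by a bounded complex of cohomologically trivial $\ZZ[G]$-modules (see \S3 in \cite{CKPS}). This complex is not quasi-isomorphic to a perfect one, since its third cohomology group is $\Hom({\rm Pic}(X),\QQ/\ZZ)$.

To deal with such examples, Chinburg, Kolster, Pappas and Snaith \cite{CKPS} introduced {\em nearly perfect complexes}. These are bounded complexes $C$ of cohomologically trivial $\ZZ[G]$-modules, equipped with $\ZZ[G]$-lattices $L_i$ and equivariant isomorphisms
\[\tau_i:\Hom(L_i,\QQ/\ZZ)\iso H^i(C)_{\rm div}\]
onto the maximal divisible subgroups, such that the quotients $H^i(C)_\codiv:=H^i(C)/H^i(C)_{\rm div}$ are finitely generated. By a recursion on the length of $C$, they defined an Euler characteristic $\chi(C)\in K_0(\ZZ[G])$.

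For the surface $X$, the intersection pairing supplies in addition a {\em trivialization} over $E=\QQ$. In general this means an $E[G]$-isomorphism
\[\lambda: (E\otimes H^-(C)_\codiv)\oplus\Hom(L_+,E)\iso
(E\otimes H^+(C)_\codiv)\oplus\Hom(L_-,E),\]
where $E$ is a field of characteristic $0$ and the signs $+$ and $-$ indicate sums over even and odd degrees. Burns, K\"ock and Snaith attach to such a pair $(C,\lambda)$ an $l$-adic invariant for each prime $l$. Their main result, Theorem~(3.9) in \cite{BKS}, says that these invariants assemble to a canonical element $\chi^\rel(C,\lambda)$ of the relative group $K_0(\ZZ[G],E)$, that this element lifts $\chi(C)$, and that its image in $G_0(\ZZ[G],E)$ can be read off from the cohomology. We give a new proof of this theorem, in full generality, as Theorem~(3.2) below.

The proof rests on one observation. Each step of the recursion in \cite{CKPS} uses a module $N^i=\Hom(L_i,\QQ)\oplus F^i$, with $F^i$ finitely generated and projective, and retains only the class of $F^i$. We show in \S1 that the modules $N^i$ form a complex $N$ which is quasi-isomorphic to $C$. Dividing out the $\QQ$-vector spaces leaves a perfect complex $F$, whose Euler characteristic is $\chi(C)$ by definition. But $l$-adic completion also kills $\QQ$-vector spaces. Hence
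\[\hat N=F\otimes\ZZ_l\]
term by term, for every $l$ (\S2). So the $l$-adic invariants are the local components of a single invariant of $F$, and the theorem follows (\S3).

The only earlier proof known to us is that of \cite{BKS}. It removes the divisible cohomology by a mapping cone, an idea which is there credited to Burns; similar cones define Weil-\'etale complexes in \cite{FM}. Our complex $F$ plays the role of that cone. With the cone, whether or not one uses derived categories, one has to construct the morphism whose cone is taken, apply a finiteness criterion to replace the cone by a perfect complex, and then compare the result with the recursion (Lemma~(1.1) and Theorem~(1.3) in \cite{BKS}). Here one short induction replaces these three steps. We also need neither the cohomological triviality of completions nor a Milnor sequence, and the comparison of extensions in Proposition~(3.8) of \cite{BKS} becomes a one-line computation. No result of \cite{BKS} or \cite{CKPS} is assumed. In particular, the theorem of \cite{CKPS} that $\chi(C)$ is well defined comes out as Corollary~(3.3).

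The other ingredients are known. Building a complex downwards from its top degree is the classical way of producing perfect complexes (see \S5 in \cite{Mu}). The refined Euler characteristic of a perfect complex is due to Burns \cite{Bu}, and its filtered version to \cite{BKS}; for treatments by determinant functors see \cite{BB} and \cite{Br}. We prove the properties that we need in Lemma~(3.1). Its parts (a) and (b) condense arguments of \cite{BKS}. For part (c) we use the fact, familiar from the theory of Whitehead torsion, that a homotopy equivalence is an isomorphism up to contractible summands.

\bigskip

{\em Notations.} Modules are $\ZZ[G]$-modules unless another ring is named, and unadorned $\Hom$ and $\otimes$ are taken over $\ZZ$. A {\em lattice} is a finitely generated $\ZZ$-free module. Complexes are cochain complexes, with cocycles $Z^i$ and coboundaries $B^i$. A complex is {\em perfect} if it is bounded and its terms are finitely generated and projective. An {\em equivalence} $X\sim Y$ is a finite chain of quasi-isomorphisms, in either direction; we use it to identify $H^i(X)$ with $H^i(Y)$. A {\em projective resolution} of $X$ is a quasi-isomorphism $P\ra X$ in which $P$ is a bounded above complex of projective modules. We use the following textbook facts.

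(F1) A cohomologically trivial module has projective dimension at most $1$, and is projective if it is $\ZZ$-free (Chapter~IX, \S5 in \cite{Se}).

(F2) Over any ring, a complex which is zero above degree $n$ has a projective resolution which is zero above degree $n$. A chain map out of a bounded above complex of projectives lifts, up to homotopy, through any quasi-isomorphism (\S\S5.7 and 10.4 in \cite{We}). In particular, given a projective resolution $P\ra X$ and an equivalence $X\sim Y$, there is a quasi-isomorphism $P\ra Y$ which induces the same map on cohomology.

For a nearly perfect complex $C$ we put
\[A^i:=H^i(C)_\codiv,\qquad J^i:=\Hom(L_i,\ZZ),\qquad V^i:=\Hom(L_i,\QQ).\]
Since $V^i/J^i=\Hom(L_i,\QQ/\ZZ)$, the map $\tau_i$ gives an exact sequence
\begin{equation}\label{t}
0\ra J^i\ra V^i\xrightarrow{\;t^i\;}H^i(C)\ra A^i\ra0.
\end{equation}

\section*{\S1 Standard Models}

In this section we turn the recursion that defines $\chi(C)$ into a complex equivalent to $C$. We first state the recursion and check that it can be carried out. It is Definition~2.11 in \cite{CKPS}, which we take in the form recalled in the proof of Theorem~(1.3) in \cite{BKS}.

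{\bf (1.1) Definition.} Set $\chi(0):=0$. For a nearly perfect complex $C\ne0$, let $n$ be maximal with $C^n\ne0$. Choose a finitely generated projective module $F^n$ and a map $F^n\ra H^n(C)$ which induces a surjection onto $A^n$. Together with $t^n$ it defines a surjection
\[\pi:N^n:=V^n\oplus F^n\ra H^n(C).\]
The module $N^n$ is cohomologically trivial, because $V^n$ is uniquely divisible. The kernel $M$ of $\pi$ is a lattice, because $M\cap V^n=J^n$ and $M/J^n$ embeds in $F^n$.

{\em Case 1: $C$ is concentrated in degree $n$.} Then $M$ is cohomologically trivial, hence projective by (F1). Set $\chi(C):=(-1)^n([F^n]-[M])$.

{\em Case 2: otherwise.} Let $Z:=Z^{n-1}(C)$. By (F1) we have $\Ext^2_{\ZZ[G]}(N^n,Z)=0$, so the connecting map $\Ext^1_{\ZZ[G]}(M,Z)\ra\Ext^2_{\ZZ[G]}(H^n(C),Z)$ is onto. We can therefore choose an extension $0\ra Z\ra D^{n-1}\ra M\ra0$ such that the $2$-extensions
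\begin{equation}\label{yoneda}
\begin{gathered}
0\ra Z\ra D^{n-1}\ra N^n\xrightarrow{\;\pi\;}H^n(C)\ra0,\\
0\ra Z\ra C^{n-1}\ra C^n\longrightarrow H^n(C)\ra0
\end{gathered}
\end{equation}
have the same class. That is, they are joined by a chain of morphisms of $2$-extensions which are the identity on $Z$ and on $H^n(C)$. Let
\[D:=(\cdots\ra C^{n-3}\ra C^{n-2}\ra D^{n-1}\ra0\ra\cdots),\]
where $C^{n-2}$ maps to $D^{n-1}$ through $Z$. Then $H^i(D)=H^i(C)$ for $i\le n-2$, and dividing the first row of (\ref{yoneda}) by $B^{n-1}(C)$ gives an exact sequence
\begin{equation}\label{u}
0\ra H^{n-1}(C)\ra H^{n-1}(D)\xrightarrow{\;u\;}N^n\xrightarrow{\;\pi\;}H^n(C)\ra0.
\end{equation}
By (\ref{yoneda}), the complex $D^{n-1}\ra N^n$ has the same Tate hypercohomology as $C^{n-1}\ra C^n$, namely zero, for every subgroup of $G$. So $D^{n-1}$ is cohomologically trivial. As the image of $u$ is the lattice $M$, we have $H^{n-1}(D)_{\rm div}=H^{n-1}(C)_{\rm div}$, and $H^{n-1}(D)_\codiv$ is finitely generated. Thus $D$, with the data $(L_i,\tau_i)_{i<n}$, is a nearly perfect complex which is shorter than $C$. Set $\chi(C):=\chi(D)+(-1)^n[F^n]$.

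Until Corollary~(3.3), $\chi(C)$ denotes the result of an arbitrary but fixed sequence of such choices.

{\bf (1.2) Definition.} A {\em standard model} of $C$ is a bounded complex $N$ with an equivalence $N\sim C$ such that, for all $i$:\\
(i) $N^i=V^i\oplus F^i$, where $F^i$ is finitely generated and projective;\\
(ii) every $v\in V^i$ is a cocycle, and its class in $H^i(N)=H^i(C)$ is $t^i(v)$.

{\bf (1.3) Proposition.} {\em Every nearly perfect complex $C$ has a standard model with $\sum_i(-1)^i[F^i]=\chi(C)$.}

{\em Proof.} We follow Definition~(1.1) and construct, by induction on the length, such a model which is moreover zero above degree $n$. For $C=0$ take $N=0$. In Case~1 take $N:=(M\hookrightarrow N^n)$, with $F^{n-1}:=M$.

In Case~2, let $N'$ be the model of $D$ given by induction. By (F2), the identification of their cohomology is induced by quasi-isomorphisms $N'\leftarrow Q\ra D$, where all three complexes are zero above degree $n-1$. For each of these three complexes $X$, let $X_u$ be obtained by placing $N^n$ in degree $n$, with differential
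\[X^{n-1}\twoheadrightarrow H^{n-1}(X)=H^{n-1}(D)\xrightarrow{\;u\;}N^n.\]
The cohomology of $X_u$ is $H^i(D)$ in degrees $i\le n-2$, $\ker(u)$ in degree $n-1$ and $\coker(u)$ in degree $n$. By (\ref{u}), this is $H^i(C)$ in every degree $i$. We obtain an equivalence
\[N:=N'_u\longleftarrow Q_u\longrightarrow D_u\sim C\]
which induces these identifications. Here the two arrows are extended by the identity of $N^n$, and $D_u\sim C$ is obtained by splicing $\cdots\ra C^{n-2}\ra Z$ onto the chain that joins the two rows of (\ref{yoneda}).

Condition (i) and the formula for $\chi(C)$ hold by construction. Condition (ii) holds in degree $n$ because $\pi$ extends $t^n$. In lower degrees it is inherited from $N'$; the elements of $V^{n-1}$ remain cocycles because their classes lie in $H^{n-1}(C)=\ker(u)$. \eop

Let $N$ be any standard model of $C$. The modules $V^i$ form a subcomplex $V$ with zero differential, and
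\[F:=N/V\]
is a perfect complex with terms $F^i$. By (ii), the map $H^i(V)\ra H^i(N)$ is $t^i$. In view of (\ref{t}), the cohomology sequence of $0\ra V\ra N\ra F\ra0$ therefore breaks up into exact sequences
\begin{equation}\label{global}
0\ra A^i\ra H^i(F)\xrightarrow{\;\delta\;}J^{i+1}\ra0.
\end{equation}
If $x\in F^i\subseteq N^i$ is a cocycle of $F$, then $\delta[x]=dx$, where $d$ is the differential of $N$.

\section*{\S2 The $l$-adic Completion of a Standard Model}

Let $l$ be a prime. The $l$-adic invariant in \cite{BKS} is defined from the completion of a projective resolution of $C$ and a filtration on its cohomology. In this section we identify both in terms of $F$. For an abelian group $Y$ we write $\hat Y:=\varprojlim_n Y/l^nY$, and $T_l(Y)$ for the inverse limit of its $l^n$-torsion subgroups. Complexes are completed term by term.

{\bf (2.1) Lemma.} {\em Completion preserves quasi-isomorphisms between complexes of $\ZZ$-torsion-free modules.}

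{\em Proof.} Passing to the mapping cone, we must show that $\hat X$ is acyclic if $X$ is an acyclic complex of $\ZZ$-torsion-free modules. The sequences $0\ra Z^i\ra X^i\ra Z^{i+1}\ra0$ stay exact modulo $l^n$, because $Z^{i+1}$ is torsion-free. They stay exact in the limit, because the transition maps are surjective. Splicing the completed sequences gives $\hat X$. \eop

For a complex $X$ of $\ZZ$-torsion-free modules there are $\ZZ_l[G]$-linear maps
\[H^i(X)\otimes\ZZ_l\xrightarrow{\;a_X\;}H^i(\hat X)\xrightarrow{\;b_X\;}T_l(H^{i+1}(X)),\]
natural in $X$. The first is induced by $X\ra\hat X$. The $n$-th component of the second is reduction modulo $l^n$ followed by the Bockstein map
\[H^i(X/l^nX)\ra H^{i+1}(X),\qquad[x\bmod l^n]\mapsto[l^{-n}dx].\]
Since $A^{i+1}$ is finitely generated, we have $T_l(A^{i+1})=0$. So (\ref{t}) yields an isomorphism
\[J^{i+1}\otimes\ZZ_l\iso T_l(H^{i+1}(C)),\qquad e\otimes1\mapsto\big(t^{i+1}(l^{-n}e)\big)_n,\]
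which we treat as an identification.

{\bf (2.2) Proposition.} {\em Let $P\ra C$ be a projective resolution. Then $a_P$ and $b_P$ induce exact sequences
\begin{equation}\label{local}
0\ra A^i\otimes\ZZ_l\ra H^i(\hat P)\ra J^{i+1}\otimes\ZZ_l\ra0.
\end{equation}
For every standard model $N$ of $C$ there is a quasi-isomorphism $\hat P\ra F\otimes\ZZ_l$ which carries (\ref{local}) to the sequence (\ref{global}) tensored with $\ZZ_l$, and induces the identity on the outer terms.}

{\em Proof.} By (F2) there is a quasi-isomorphism $P\ra N$ inducing the identity of each $H^i(C)$. By Lemma~(2.1), $\hat P\ra\hat N$ is a quasi-isomorphism. As $V$ is divisible, $N/l^nN=F/l^nF$, and so $\hat N=F\otimes\ZZ_l$.

By naturality it remains to compute $a_N$ and $b_N$. The map $a_N$ is induced by the projection $N\ra F$, and so is the first map in (\ref{global}). If $x\in F^i$ is a cocycle of $F$, then $dx=\delta[x]$ lies in $V^{i+1}$, and condition (ii) gives
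\[b_N([x]\otimes1)=\big([l^{-n}dx]\big)_n=\big(t^{i+1}(l^{-n}\delta[x])\big)_n=\delta[x]\otimes1.\]
Thus $b_N=\delta\otimes\ZZ_l$. The exactness of (\ref{local}) now follows from that of (\ref{global}), since $\ZZ_l$ is flat over $\ZZ$. \eop

The sequences (\ref{local}), with these maps, are the ones used in \cite{BKS}. Note also that there is a quasi-isomorphism $\tilde P\ra\hat P$ with $\tilde P$ a perfect complex of $\ZZ_l[G]$-modules: by (F2), one may take $\tilde P=F\otimes\ZZ_l$.

\section*{\S3 Refined Euler Characteristics}

In this section we first treat perfect complexes and then deduce the main theorem. Let $(R,S)$ be $(\ZZ[G],E[G])$, for a field $E$ of characteristic $0$, or $(\ZZ_l[G],\QQ_l[G])$. In both cases $R$ is noetherian, $S$ is semisimple and the functor $Y\mapsto Y_S:=S\otimes_RY$ is exact.

The group $G_0(R,S)$ is generated by triples $[Y,g,Y']$, where $Y$ and $Y'$ are finitely generated $R$-modules and $g:Y_S\ra Y'_S$ is an $S$-isomorphism. The relations are additivity on short exact sequences of triples and
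\[[Y,hg,Y'']=[Y,g,Y']+[Y',h,Y''].\]
Allowing only projective $R$-modules gives $K_0(R,S)$. In both groups a triple is zero if $g$ comes from an $R$-isomorphism. We write $K_0(\ZZ[G],E)$ for $K_0(\ZZ[G],E[G])$, $Y_E$ for $Y_{E[G]}$, and so on. We use two more textbook facts.

(F3) There is a homomorphism $\partial:K_1(S)\ra K_0(R,S)$ with $\partial[Y_S,g]=[Y,g,Y]$ for every finitely generated projective $R$-module $Y$ and every automorphism $g$ of $Y_S$ (Theorem~15.5 and Lemma~15.7 in \cite{Sw}).

(F4) Extension of scalars defines an isomorphism
\[K_0(\ZZ[G],\QQ)\iso\bigoplus_lK_0(\ZZ_l[G],\QQ_l).\]
It corresponds to the primary decomposition of finite modules of finite projective dimension (see \S\S40 and 49 in \cite{CR2}).

Let $X$ be a perfect complex of $R$-modules with a finite filtration on each $H^i:=H^i(X)$, and let $\lambda:(\Gr H^-)_S\ra(\Gr H^+)_S$ be an isomorphism. Here $\Gr$ denotes the sum of the graded pieces. We filter $X^i$ by inserting into $X^i\supseteq Z^i\supseteq B^i\supseteq0$ the preimage of the filtration of $H^i$. Then $\Gr X^i=\Gr H^i\oplus B^i\oplus B^{i+1}$, and hence
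\[\Gr X^\pm=\Gr H^\pm\oplus B,\qquad\text{where }B:=\bigoplus_iB^i.\]
As $S$ is semisimple, we can choose {\em splittings} $s^i:X^i_S\ra(\Gr X^i)_S$, that is, filtered isomorphisms which induce the identity on the graded pieces. We put
\[\lambda_X:=(s^+)^{-1}(\lambda\oplus\id)\,s^-,\qquad
\rho(X,\lambda):=[X^-,\lambda_X,X^+]\in K_0(R,S).\]

{\bf (3.1) Lemma.} {\em\\
(a) The class $\rho(X,\lambda)$ is independent of the splittings. For a second isomorphism $\lambda'$ we have
\[\rho(X,\lambda')=\rho(X,\lambda)+\partial[(\Gr H^-)_S,\lambda^{-1}\lambda'].\]
(b) The image of $\rho(X,\lambda)$ in $G_0(R,S)$ is $[\Gr H^-,\lambda,\Gr H^+]$.\\
(c) Let $f:X'\ra X$ be a quasi-isomorphism of perfect complexes, and use it to transport the filtrations and $\lambda$ to $X'$. Then $\rho(X',\lambda)=\rho(X,\lambda)$.}

{\em Proof.} (a) Form $\lambda'_X$ with any splittings $r^i$. Put $\nu^\pm:=s^\pm(r^\pm)^{-1}$ and $g:=\lambda\oplus\id$. Then
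\[s^-\,\lambda_X^{-1}\lambda'_X\,(s^-)^{-1}=(g^{-1}\nu^+g)\,(\lambda^{-1}\lambda'\oplus\id)\,(\nu^-)^{-1}.\]
The automorphisms $\nu^\pm$ induce the identity on the graded pieces of a finite filtration, so they are trivial in $K_1(S)$. Hence $\lambda_X^{-1}\lambda'_X$ and $\lambda^{-1}\lambda'$ have the same class in $K_1(S)$, and (F3) gives the formula. The case $\lambda'=\lambda$ gives the independence.

(b) The triples $(X^i,s^i,\Gr X^i)$ are successive extensions of triples $(Y,\id,Y)$, so they vanish in $G_0(R,S)$. What remains of $[X^-,\lambda_X,X^+]$ is
\[[\Gr X^-,\lambda\oplus\id,\Gr X^+]=[\Gr H^-,\lambda,\Gr H^+].\]

(c) In an acyclic perfect complex the modules $B^i$ are projective, by descending induction. Its splittings can therefore be chosen over $R$, and its class is zero. As $\rho$ is additive on direct sums, adding such a complex does not change $\rho$.

Let $U$ be the acyclic perfect complex with $U^i=X^i\oplus X^{i-1}$ and $d(x,y)=(0,x)$. It maps onto $X$ by $(x,y)\mapsto x+dy$. Together with $f$ this gives a surjective quasi-isomorphism $p:X'\oplus U\ra X$. By (F2) there are a chain map $\sigma$ and a homotopy $h$ with $p\sigma=\id+dh+hd$. By projectivity we can write $h=pk$, and then the chain map $\sigma-dk-kd$ is a section of $p$. So $X'\oplus U\cong X\oplus\ker(p)$ by an isomorphism which agrees with $f$ on cohomology, and $\ker(p)$ is acyclic and perfect. \eop

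Now let $C$ be a nearly perfect complex, and put $W^i:=A^i\oplus J^{i+1}$. Thus
\[W^\pm=H^\pm(C)_\codiv\oplus\Hom(L_\mp,\ZZ),\]
and a trivialization of $C$ is an $E[G]$-isomorphism $\lambda:W^-_E\ra W^+_E$. We fix one and recall the construction of \cite{BKS}.

Finitely generated $\QQ[G]$-modules which become isomorphic over $E$ are isomorphic (the Noether--Deuring theorem, (29.7) in \cite{CR1}). So we may choose a $\QQ[G]$-isomorphism $\tilde\lambda:W^-_\QQ\ra W^+_\QQ$. Let $\tilde\lambda_l$ and $\tilde\lambda_E$ be its extensions to $\QQ_l$ and $E$. Choose a projective resolution $P\ra C$ and, for each $l$, a quasi-isomorphism $\tilde P\ra\hat P$ with $\tilde P$ perfect over $\ZZ_l[G]$. (In \cite{BKS} the complex $P$ is taken to be bounded; we do not need this.) The sequence (\ref{local}) is a two-step filtration on $H^i(\tilde P)$ with $\Gr H^i(\tilde P)=W^i\otimes\ZZ_l$, and one sets
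\[\chi^\rel(C,\tilde\lambda_l):=\rho(\tilde P,\tilde\lambda_l)\in K_0(\ZZ_l[G],\QQ_l).\]
In the same way, for a standard model $N$ of $C$ and $F=N/V$, the sequence (\ref{global}) filters $H^i(F)$, with $\Gr H^i(F)=W^i$. Let $i_E:K_0(\ZZ[G],\QQ)\ra K_0(\ZZ[G],E)$ denote extension of scalars.

{\bf (3.2) Theorem} (Burns, K\"ock and Snaith){\bf .} {\em\\
(a) The classes $\chi^\rel(C,\tilde\lambda_l)$ are independent of $P$ and $\tilde P$, and almost all of them are zero. By (F4) they therefore define an element $\chi^\rel(C,\tilde\lambda)$ of $K_0(\ZZ[G],\QQ)$.\\
(b) The class
\[\chi^\rel(C,\lambda):=i_E(\chi^\rel(C,\tilde\lambda))+\partial[W^-_E,\tilde\lambda_E^{-1}\lambda]\in K_0(\ZZ[G],E)\]
is determined by $C$ and $\lambda$.\\
(c) The map $K_0(\ZZ[G],E)\ra K_0(\ZZ[G])$, $[Y,g,Y']\mapsto[Y']-[Y]$, sends $\chi^\rel(C,\lambda)$ to $\chi(C)$.\\
(d) The forgetful map $K_0(\ZZ[G],E)\ra G_0(\ZZ[G],E)$ sends $\chi^\rel(C,\lambda)$ to $[W^-,\lambda,W^+]$.}

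{\em Proof.} Fix a standard model $N$ as in Proposition~(1.3), and let $F=N/V$. By Proposition~(2.2), the composite $\tilde P\ra\hat P\ra F\otimes\ZZ_l$ is a quasi-isomorphism of perfect complexes which matches the filtrations and induces the identity of each $W^i\otimes\ZZ_l$. So Lemma~(3.1)(c) gives
\[\chi^\rel(C,\tilde\lambda_l)=\rho(F\otimes\ZZ_l,\tilde\lambda_l).\]
The right-hand side does not involve $P$ or $\tilde P$. Since $\ZZ_l$ is flat, splittings for $F$ extend to splittings for $F\otimes\ZZ_l$, so it is the $l$-component of $\rho(F,\tilde\lambda)\in K_0(\ZZ[G],\QQ)$. By (F4) this proves (a), with $\chi^\rel(C,\tilde\lambda)=\rho(F,\tilde\lambda)$. Lemma~(3.1)(a) now yields
\begin{equation}\label{main}
\chi^\rel(C,\lambda)=\rho(F,\tilde\lambda_E)+\partial[W^-_E,\tilde\lambda_E^{-1}\lambda]=\rho(F,\lambda).
\end{equation}
The class $\rho(F,\lambda)$ involves none of the choices $\tilde\lambda$, $P$ and $\tilde P$, which proves (b). Its image in $K_0(\ZZ[G])$ is $[F^+]-[F^-]=\chi(C)$, which proves (c). Its image in $G_0(\ZZ[G],E)$ is $[W^-,\lambda,W^+]$ by Lemma~(3.1)(b), which proves (d). \eop

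The same comparison recovers the following result of \cite{CKPS}, whether or not $C$ admits a trivialization.

{\bf (3.3) Corollary.} {\em The class $\chi(C)$ is independent of the choices made in Definition~(1.1).}

{\em Proof.} Let $F$ and $F'$ arise from two sequences of choices by Proposition~(1.3). Put $X:=F\oplus F[1]$ and $X':=F'\oplus F[1]$. For both complexes we have $\Gr H^\pm=W^\pm\oplus W^\mp$; let $\lambda$ interchange the two summands. For each $l$, Proposition~(2.2) gives quasi-isomorphisms from $\tilde P\oplus(F[1]\otimes\ZZ_l)$ to $X\otimes\ZZ_l$ and to $X'\otimes\ZZ_l$ which match the filtrations and induce the identity on the graded pieces. By Lemma~(3.1)(c) and (F4), $\rho(X,\lambda)=\rho(X',\lambda)$ in $K_0(\ZZ[G],\QQ)$. Taking images in $K_0(\ZZ[G])$, we get $\sum_i(-1)^i[F^i]=\sum_i(-1)^i[(F')^i]$. \eop

{\em (3.4) Remark.} The complex $F$ is quasi-isomorphic to the mapping cone of $V\hookrightarrow N$, a cocycle $x$ of $F$ corresponding to $(x,-dx)\in N^i\oplus V^{i+1}$. The projection of the cone onto $V[1]$ therefore induces $-\delta$, which accounts for the sign in Proposition~(3.8) of \cite{BKS}. Formula (\ref{main}) refers to $\delta$. By Lemma~(3.1)(a), using $-\delta$ in (\ref{global}) would change $\rho(F,\lambda)$ by $\partial[\bigoplus_iJ^i_E,-\id]$.

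\end{document}
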